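\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,array,colortbl}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{quest}{Question}
\newtheorem*{ex}{Example}

\newcommand{\hc}{\mathcal{H}}
\newcommand{\oq}{\mathcal{O}_q(M_{m,n})}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\blk}{\cellcolor[gray]{0.1}}

\title[]{A signed-permutation approach to counting primitive ideals in quantum matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bell, Launois and Lutley proved that, when $m$ is fixed, the number $P(m,n)$ of torus-invariant primitive ideals in $m\times n$ quantum matrices is a linearly recurrent sequence in $n$. We deduce this in about a page from the standard determinantal criterion for primitivity, using a change of variables, a geometric series and the Cayley--Hamilton theorem. We then encode a Cauchon diagram by a permutation and a word. This gives a closed formula for $P(m,n)$ for every $m$, and reduces the determination of $P(3,n)$ to adding four Laurent polynomials.
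\end{abstract}
\maketitle

\section{Introduction}

The primitive ideals of an algebra, that is, the annihilators of its simple modules, can often be described even when the simple modules are out of reach. A basic example is the algebra $\oq$ of generic quantum matrices, on which a torus $\hc$ acts by automorphisms. Goodearl and Letzter \cite{GL} showed that its prime spectrum is a finite union of strata, one for each $\hc$-invariant prime ideal, or \emph{$\hc$-prime}. An $\hc$-prime is primitive exactly when it is alone in its stratum. We write $P(m,n)$ for the number of primitive $\hc$-primes.

Cauchon \cite{Cauchon} indexed the $\hc$-primes by certain black and white $m\times n$ grids $C$. Bell, Launois and Nguyen \cite{BLN} showed that the primitive ones are those for which a skew-symmetric matrix $M(C)$ is invertible. Starting from this criterion, Bell, Launois and Lutley obtained the following result \cite[Theorem 1.1]{BLL}, which they state with rational coefficients. Our purpose is to give a short proof from the same starting point.

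\begin{thm}\label{thm: main1}
For every $m\ge 1$ there are a positive integer $d$ and integers $c_1,\ldots,c_d$ such that $P(m,n)=\sum_{i=1}^d c_iP(m,n-i)$ for all $n\ge d$.
\end{thm}

The obstacle is that the size of $M(C)$ grows with $n$. In \cite{BLL} this is overcome by expanding the Pfaffian of $M(C)$, showing by means of quadratic forms in characteristic $2$ that its vanishing can be tested modulo $3$, and computing it in the group algebra of a group of order $4^m$. We work with the linear system $M(C)\bx=\mathbf{0}$ instead. After passing to partial sums along the rows, the equations of a column say that one vector of length $m$ is a signed cyclic shift of the preceding one. Primitivity is therefore decided by a product in the finite group of signed permutations, and the theorem follows at once.

By determining which products occur, we also find the recurrence. Let $\theta$ be a cycle, possibly of length one, of a permutation $\sigma$ of $\{1,\ldots,m\}$. If $\theta$ has $\ell$ elements, of which $r$ satisfy $\sigma(a)<a$, put
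\begin{equation}\label{eq: f}
g_\theta(z)=z^{\ell-r}(z-1)^r,\qquad f_\theta(z)=\tfrac12\Big(g_\theta(z)-(-1)^{\ell}g_\theta(z^{-1})\Big).
\end{equation}

\begin{thm}\label{thm: main2}
Let $m\ge 1$, and define rational numbers $\alpha_{1-m},\ldots,\alpha_{m+1}$ by
\begin{equation}\label{eq: alpha}
\sum_{k=1-m}^{m+1}\alpha_kz^k\ =\ z\sum_{\sigma\in\Sym_m}\ \prod_{\theta\ \mathrm{cycle\ of}\ \sigma}f_\theta(z).
\end{equation}
Then $P(m,n)=\sum_k\alpha_kk^n$ for all $n\ge 1$. In particular,
$$P(3,n)=\frac18\Big(15\cdot 4^n-18\cdot 3^n+13\cdot 2^n-6\cdot(-1)^n+3\cdot(-2)^n\Big).$$
\end{thm}

The formula for $P(3,n)$ is \cite[Theorem 1.2]{BLL}. It is obtained there from character theory and a computer calculation with a group of order $384$.

The closest earlier work is that of Bell, Casteels and Launois \cite{BCL}. They found the exponential generating function of the numbers $P(m,n)$, from which a formula of the shape $\sum_k\alpha_kk^n$, and hence Theorem \ref{thm: main1}, can be extracted. Our contribution thus lies in the proofs. Their argument has three steps: the pipe-dream bijection between Cauchon diagrams and restricted permutations of $m+n$ letters; a description of $\ker M(C)$ by such a permutation; and a count using the exponential formula and the generating function of the poly-Bernoulli numbers. Our proof of Theorem \ref{thm: main1} has no need of the first and third steps. Proposition \ref{prop: kernel} is an $m$-letter form of the second (see \cite{BCL2} for a version for general Weyl groups). In \cite[\S 4]{BCL} that step also involves partial sums, but it requires two maps between kernels, an induction along the pipes, and an injectivity proof for each map. Here one invertible substitution and one matrix identity suffice. When all squares are white, a reduction to an $m\times m$ matrix was given earlier by Launois and Lenagan \cite[\S 1.2]{LL}.

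In \S\ref{diagram} we fix the definitions and state the criterion for primitivity, which is the only result that we import. We solve the system $M(C)\bx=\mathbf{0}$ in \S\ref{signed} and deduce Theorem \ref{thm: main1} in \S\ref{recurrence}. The encoding of Cauchon diagrams in \S\ref{codes} is needed only for Theorem \ref{thm: main2}, whose proof occupies \S\ref{enumeration}.

The integer $m\ge1$ is fixed from now on. We put $[m]=\{1,\ldots,m\}$ and write $\Sym_m$ for the group of permutations of $[m]$, composed from right to left. Vectors are set in bold, and $\be_1,\ldots,\be_m$ are the standard basis vectors. We allow the diagram with no columns, and accordingly set $P(m,0)=1$.

\section{Diagrams}\label{diagram}

This section recalls how the problem becomes a combinatorial one. Let $\mathbb{K}$ be a field and let $q\in\mathbb{K}^*$ have infinite order. The $\mathbb{K}$-algebra $\oq$ has generators $Y_{i,j}$, for $1\le i\le m$ and $1\le j\le n$, and relations
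$$\begin{array}{ll}
Y_{i,j}Y_{i,l}=qY_{i,l}Y_{i,j},\qquad & Y_{i,j}Y_{k,j}=qY_{k,j}Y_{i,j},\\[1mm]
Y_{i,l}Y_{k,j}=Y_{k,j}Y_{i,l}, & Y_{i,j}Y_{k,l}-Y_{k,l}Y_{i,j}=(q-q^{-1})Y_{i,l}Y_{k,j},
\end{array}$$
where $i<k$ whenever $k$ appears and $j<l$ whenever $l$ appears. The torus $\hc=(\mathbb{K}^*)^{m+n}$ acts by rescaling the rows and the columns of the matrix $(Y_{i,j})$.

\begin{defn}
An $m\times n$ \emph{diagram} is a coloring of the squares of an $m\times n$ grid in black and white. It is a \emph{Cauchon diagram} if no black square has both a white square somewhere to its left in its row and a white square somewhere above it in its column.
\end{defn}

We number the rows from the top and write $C=(S_1,\ldots,S_n)$, where $S_j\subseteq[m]$ is the set of rows in which the $j$th column from the left is white. We also put $W(C)=S_1\cup\cdots\cup S_n$. Let us say that a set $S\subseteq [m]$ \emph{may follow} a set $W\subseteq[m]$ if
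\begin{equation}\label{eq: follow}
S=\emptyset\qquad\text{or}\qquad \{i\in W\mid i\ge\min S\}\subseteq S.
\end{equation}
Directly from the definition, appending a column $S$ on the right of $C$ gives a Cauchon diagram if and only if $C$ is a Cauchon diagram and $S$ may follow $W(C)$.

\begin{figure}[h]
\begin{tabular}{|p{0.3cm}|p{0.3cm}|p{0.3cm}|p{0.3cm}|p{0.3cm}|}
\hline
\blk & & \blk & \blk & \blk\\ \hline
 & & \blk & \blk & \\ \hline
\blk & \blk & \blk & & \\ \hline
\end{tabular}
\caption{The Cauchon diagram $(\{2\},\{1,2\},\emptyset,\{3\},\{2,3\})$.}
\label{fig: example}
\end{figure}

\begin{defn}
The \emph{skew-adjacency matrix} $M(C)$ is the integer matrix whose rows and columns are indexed by the white squares of $C$, with the following entries. The $(p,p')$ entry is $1$ if $p'$ lies to the right of $p$ in the same row or below $p$ in the same column. It is $-1$ if this holds with $p$ and $p'$ exchanged, and it is $0$ in all other cases.
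\end{defn}

\begin{thm}[{Cauchon \cite{Cauchon}; Bell, Launois and Nguyen \cite[Theorem 2.1]{BLN}}]\label{thm: criterion}
There is a bijection between the $\hc$-primes of $\oq$ and the $m\times n$ Cauchon diagrams, under which the primitive $\hc$-primes correspond to the diagrams $C$ with $\det M(C)\ne0$.
\end{thm}

Here the empty matrix has determinant $1$.

\section{Signed permutations and kernels}\label{signed}

In this section we replace $M(C)$ by an $m\times m$ matrix. The Cauchon condition plays no role in this.

\begin{defn}
For $S=\{s_1<\cdots<s_k\}\subseteq[m]$, let $T_S$ be the $m\times m$ signed permutation matrix that acts by
$$\be_{s_1}\mapsto\be_{s_2}\mapsto\cdots\mapsto\be_{s_k}\mapsto-\be_{s_1}$$
and fixes $\be_i$ for $i\notin S$. In particular $T_\emptyset=I$. For a diagram $C=(S_1,\ldots,S_n)$, put
$$T(C)=T_{S_n}\cdots T_{S_1}.$$
\end{defn}

\begin{prop}\label{prop: kernel}
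Let $C$ be a diagram. Over any field $\F$ of characteristic different from $2$,
$$\ker M(C)\ \cong\ \ker\big(I+T(C)\big).$$
\end{prop}

\noindent{\bf Proof.} Write a vector $\bx$ indexed by the white squares as a list of columns $\bx_1,\ldots,\bx_n\in\F^m$, with $\bx_j$ vanishing outside $S_j$. Put
$$\bu_j=\sum_{l>j}\bx_l-\sum_{l\le j}\bx_l\qquad(0\le j\le n),$$
so that
\begin{equation}\label{eq: sub}
\bu_{j-1}-\bu_j=2\bx_j,\qquad \bu_{j-1}+\bu_j=2\Big(\sum_{l>j}\bx_l-\sum_{l<j}\bx_l\Big).
\end{equation}
This substitution is a linear bijection onto the space of sequences $(\bu_0,\ldots,\bu_n)$ in which $\bu_n=-\bu_0$ and each $\bu_j$ agrees with $\bu_{j-1}$ outside $S_j$. The first formula in (\ref{eq: sub}) gives its inverse.

Fix a column $j$ with $k\ge1$ white squares, and let $\ba$, $\bb$ and $Z$ be the restrictions of $\bu_{j-1}$, $\bu_j$ and $T_{S_j}$ to the coordinates in $S_j$. By (\ref{eq: sub}), the entries of $2M(C)\bx$ in this column form the vector
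\begin{equation}\label{eq: column}
B(\ba-\bb)+(\ba+\bb),
\end{equation}
where $B$ is the $k\times k$ skew-symmetric matrix with every entry above the diagonal equal to $1$. From the definition of $Z$ we have $Z^k=-I$ and $B=-(Z+Z^2+\cdots+Z^{k-1})$. Hence $Z-I$ is invertible and $(Z-I)B=Z+I$. Multiplying (\ref{eq: column}) by $Z-I$ gives
$$(Z+I)(\ba-\bb)+(Z-I)(\ba+\bb)=2(Z\ba-\bb).$$

It follows that $M(C)\bx=\mathbf{0}$ if and only if $\bu_j=T_{S_j}\bu_{j-1}$ for $1\le j\le n$. A sequence satisfying these equations is determined by $\bu_0$, and its terms $\bu_{j-1}$ and $\bu_j$ automatically agree outside $S_j$. The one remaining condition, $\bu_n=-\bu_0$, reads $(I+T(C))\bu_0=\mathbf{0}$. \qed

\section{Linear recurrences}\label{recurrence}

We can now finish the proof of the main theorem by a transfer-matrix count. The idea of remembering $W(C)$ while reading the columns comes from \cite[\S 6]{BLL}.

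\vskip 2mm
\noindent{\bf Proof of Theorem \ref{thm: main1}.} Form a finite directed graph whose vertices are the pairs $(W,T)$, where $W\subseteq[m]$ and $T$ is an $m\times m$ signed permutation matrix. For each $S$ that may follow $W$, draw one edge from $(W,T)$ to $(W\cup S,T_ST)$. The walks of length $n$ starting at $(\emptyset,I)$ are then the $m\times n$ Cauchon diagrams, and the walk $C$ ends at $(W(C),T(C))$. Let $A$ be the adjacency matrix of the graph. By Theorem \ref{thm: criterion} and Proposition \ref{prop: kernel} with $\F=\mathbb{Q}$,
$$P(m,n)=\sum_{(W,T)\,:\ \det(I+T)\ne0}(A^n)_{(\emptyset,I),(W,T)}\qquad(n\ge0).$$
If $X^d-\sum_{i=1}^dc_iX^{d-i}\in\mathbb{Z}[X]$ is the characteristic polynomial of $A$, then $A^n=\sum_{i=1}^dc_iA^{n-i}$ for $n\ge d$, by the Cayley--Hamilton theorem. Hence $P(m,n)$ satisfies the same recurrence. \qed

\section{Codes of Cauchon diagrams}\label{codes}

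To make the recurrence explicit, we follow each basis vector through the product $T(C)$. For each $a\in[m]$, place a token named $a$ in row $a$, and read the columns of $C$ from left to right. At a column $\{s_1<\cdots<s_k\}$, the token in row $s_p$ moves down to row $s_{p+1}$ for each $p<k$, the token in row $s_k$ goes to row $s_1$, and the others stay where they are. We say that the token in row $s_k$ \emph{wraps}, even if $k=1$.

\begin{defn}
The \emph{code} of an $m\times n$ diagram is the following pair $(\sigma,w)\in\Sym_m\times\{0,1,\ldots,m\}^n$. The token $a$ finishes in row $\sigma(a)$. The $j$th letter of the word $w$ is the name of the token that wraps in column $j$, or $0$ if that column is entirely black.
\end{defn}

\begin{ex}
For the diagram in Figure \ref{fig: example} we have $w=22033$, and $\sigma$ is the cycle $(1\,3\,2)$.
\end{ex}

Wrapping is what introduces a sign in $T_S$. So, if $|w|_a$ is the number of occurrences of $a$ in $w$, then
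\begin{equation}\label{eq: T}
T(C)\be_a=(-1)^{|w|_a}\be_{\sigma(a)}.
\end{equation}

\begin{defn}
A pair $(\sigma,w)\in\Sym_m\times\{0,1,\ldots,m\}^n$ is \emph{admissible} if every $a$ with $\sigma(a)<a$ occurs in $w$. The \emph{support} of a pair is the $\sigma$-invariant set
$$\{a\in[m]\mid\sigma(a)\ne a\text{ or $a$ occurs in }w\}.$$
\end{defn}

\begin{lem}\label{lem: support}
The code of a diagram $C$ is admissible, and its support is $W(C)$.
\end{lem}

\noindent{\bf Proof.} A token can rise only by wrapping, which gives admissibility. If row $a$ is entirely black, then the token $a$ neither moves nor wraps. Otherwise it wraps or moves down at the first white square of row $a$, and in the latter case it cannot return to row $a$ without wrapping. \qed

\vskip 2mm
The tokens travel along the pipes of \cite{BCL}, with the two ends of each column joined. The next result is accordingly a variant of the pipe-dream bijection of Postnikov \cite{Post}; recovering the columns from right to left is an idea used by Steingr\'{\i}msson and Williams \cite{SW}. In terms of codes there is a short direct proof.

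\begin{prop}\label{prop: code}
Every admissible pair is the code of exactly one Cauchon diagram.
\end{prop}

\noindent{\bf Proof.} We use induction on the length $n$ of the word. If $n=0$, admissibility forces $\sigma={\rm id}$, as required. Let $(\sigma,w)$ be admissible with support $R$, and write $w=w'a$, where $a$ is the last letter. If $a=0$, the last column must be black, and the induction hypothesis for $(\sigma,w')$ gives the result. Suppose then that $a\ne0$. Both $a$ and $\sigma(a)$ lie in $R$. Put
$$S=\{i\in R\mid i\ge\sigma(a)\}=\{s_1<\cdots<s_k\},\qquad\sigma'=(s_1\,s_2\,\cdots\,s_k)^{-1}\sigma.$$

In any Cauchon diagram with code $(\sigma,w)$, the token $a$ wraps in the last column, so the top white square of that column is in row $\sigma(a)$. By (\ref{eq: follow}) and Lemma \ref{lem: support}, the last column is therefore $S$. The other columns form a Cauchon diagram with code $(\sigma',w')$, and uniqueness follows by induction.

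For existence, observe that the support of $(\sigma',w')$ is contained in $R$. We check that this pair is admissible. Suppose that $\sigma'(b)<b$. Then $b\in R$, and $b\ne a$ because $\sigma'(a)=\max R\ge a$. Hence $\sigma'(b)$ is either $\sigma(b)$ or the element of $R$ immediately preceding $\sigma(b)$. As $b\in R$ and $\sigma'(b)<b$, both cases give $\sigma(b)\le b$. Thus $b$ occurs in $w$: by admissibility if $\sigma(b)<b$, and by the definition of $R$ if $\sigma(b)=b$. Since $b\ne a$, it occurs in $w'$.

By induction, $(\sigma',w')$ is the code of a Cauchon diagram $C'$. Lemma \ref{lem: support} gives $W(C')\subseteq R$, so $S$ may follow $W(C')$. Appending $S$ to $C'$ yields a Cauchon diagram with permutation $\sigma$. The token that wraps in its last column finishes in row $s_1=\sigma(a)$, and so is $a$. The code of this diagram is therefore $(\sigma,w)$. \qed

\section{Enumeration of primitive $\hc$-primes}\label{enumeration}

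It remains to read primitivity from the code and to count words. Let $C$ have code $(\sigma,w)$. For a cycle $\theta$ of $\sigma$, let $\ell(\theta)$ be its length and put $|w|_\theta=\sum_{a\in\theta}|w|_a$. By (\ref{eq: T}), the matrix $T(C)$ is a direct sum of blocks indexed by the cycles, and the block of $\theta$ has characteristic polynomial $X^{\ell(\theta)}-(-1)^{|w|_\theta}$. Hence
\begin{equation}\label{eq: det}
\det\big(I+T(C)\big)=\prod_{\theta}\Big(1-(-1)^{\ell(\theta)+|w|_\theta}\Big).
\end{equation}

\noindent{\bf Proof of Theorem \ref{thm: main2}.} By Lemma \ref{lem: support} and Proposition \ref{prop: code}, Cauchon diagrams correspond bijectively to admissible pairs. By Theorem \ref{thm: criterion}, Proposition \ref{prop: kernel} and (\ref{eq: det}), $P(m,n)$ is thus the number of admissible pairs $(\sigma,w)$, with $w$ of length $n$, such that $\ell(\theta)+|w|_\theta$ is odd for every cycle $\theta$ of $\sigma$.

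Fix $\sigma$. We count the words $w$ by exponential generating functions in a variable $y$ marking length; these multiply when words on disjoint alphabets are interleaved. An unrestricted letter, such as $0$, contributes $e^y$, and a letter that must occur contributes $e^y-1$. The letters of a cycle $\theta$ together contribute $g_\theta(e^y)$. Keeping only the powers $y^N$ with $\ell(\theta)+N$ odd turns this into $f_\theta(e^y)$, by (\ref{eq: f}). Summing over $\sigma$, we get
$$\sum_{n\ge0}P(m,n)\frac{y^n}{n!}=e^y\sum_{\sigma\in\Sym_m}\prod_\theta f_\theta(e^y)=\sum_{k=1-m}^{m+1}\alpha_ke^{ky}.$$
The range of $k$ is as stated because the exponents in $f_\theta$ lie between $-\ell(\theta)$ and $\ell(\theta)$. Comparing coefficients of $y^n/n!$ gives $P(m,n)=\sum_k\alpha_kk^n$.

Now let $m=3$. The polynomial $g_\theta$ is $z$ for a fixed point, $z(z-1)$ for a $2$-cycle, $z^2(z-1)$ for $(1\,2\,3)$, and $z(z-1)^2$ for $(1\,3\,2)$. The identity, the three transpositions and the two $3$-cycles give
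\begin{align*}
8\sum_{\sigma\in\Sym_3}\prod_\theta f_\theta(z)
&=(z+z^{-1})^3+6(z+z^{-1})(z^2-z+z^{-1}-z^{-2})\\
&\qquad+4(z^3-z^2-z^{-2}+z^{-3})\\
&\qquad+4(z^3-2z^2+z+z^{-1}-2z^{-2}+z^{-3})\\
&=15z^3-18z^2+13z+z^{-1}-6z^{-2}+3z^{-3}.
\end{align*}
Multiplying by $z/8$ and replacing each $z^k$ by $k^n$ gives the formula for $P(3,n)$. \qed

\section{Concluding remarks and a question}

We end with some by-products of the proofs. The first is \cite[Theorem 2.2]{BLL}. It is a main step in the original proof of Theorem \ref{thm: main1}, whereas here it is a consequence that we have not needed.

\begin{cor}
If $C$ is a diagram and $\det M(C)\neq 0$, then $\det M(C)$ is a power of $4$.
\end{cor}

\noindent{\bf Proof.} By Proposition \ref{prop: kernel} over $\mathbb{Q}$, the integer (\ref{eq: det}) is nonzero, and so it is a power of $2$. By the same proposition over $\mathbb{Z}/p\mathbb{Z}$, no odd prime $p$ divides $\det M(C)$. Finally, the determinant of a skew-symmetric integer matrix is a perfect square. \qed

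\vskip 2mm
Next, Theorem \ref{thm: main2} shows that the characteristic polynomial of the recurrence can be taken to be $\prod_{k=1-m}^{m+1}(X-k)$, so that $d=2m+1$ suffices in Theorem \ref{thm: main1}. Since $f_\theta$ has leading term $z^{\ell(\theta)}/2$, the dominant coefficient is
$$\alpha_{m+1}=\sum_{\sigma\in\Sym_m}2^{-\#\{\text{cycles of }\sigma\}}=\frac{1\cdot3\cdots(2m-1)}{2^m},$$
in agreement with the asymptotic results of \cite{BCL}.

The kernel formula of \cite{BCL2} holds for all quantum Schubert cells, but our count makes use of the rows and columns of a grid. This suggests the following.

\begin{quest}
For which other families of quantum Schubert cells can the Cauchon diagrams be encoded by a permutation and a word, in such a way that primitivity becomes a parity condition on each cycle?
\end{quest}

\end{document}
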